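\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\newcommand{\Af}{\mathbb{A}_f^p}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\zip}{\mathsf{zip}}
\newcommand{\lev}{\overline{\eta}}
\DeclareMathOperator{\GL}{GL}
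\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the vanishing theorem for vector-valued Siegel
automorphic forms in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Koskivirta's inequalities for the weight of a nonzero
Siegel automorphic form in characteristic $p$. Restriction to modular curves
imposes a condition on each Fourier coefficient, and the inequalities follow by
comparing the degree of a polynomial with its multiplicities at the
$\FF_p$-points. The cone conjecture for Siegel varieties follows from the same
condition.
\end{abstract}

\section*{Introduction}

Siegel automorphic forms are sections of vector bundles on the moduli space of
polarized abelian varieties, so they make sense over $k=\overline{\FF}_p$. More
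weights occur over $k$ than over $\CC$, and one would like to know which ones.
This paper is about an explicit necessary condition, found by Koskivirta.

Let $n\geq 2$, let $p$ be any prime, and let $\Ascr_{n,K}$ be the Siegel-type
Shimura variety attached to $\GSp_{2n}$, of level $K$ hyperspecial at $p$. A
character $\lambda=(a_1,\dots,a_n,b)$ of the diagonal torus of $\GSp_{2n}$
determines a vector bundle $\Vcal_I(\lambda)$ on $\Ascr_{n,K}$. The entry $b$
does not affect its isomorphism class, so we omit it and view $\lambda$ as a
weight of $\GL_n$. The bundle is then modeled on an induced representation
$V_I(\lambda)$ of $\GL_n$. We use the signs of \cite{Kos23,Kos24}, for which the
Hodge bundle is $\Vcal_I(0,\dots,0,-1)$.

The cone conjecture of Goldring and Koskivirta \cite{GK18} predicts that, up to
positive multiples, the weights of nonzero forms over $k$ are those which occur
on the stack of $G$-zips. The same authors bounded the latter set by linear
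inequalities in \cite{GK22}. The main theorem of \cite{Kos23} states that these
inequalities hold on $\Ascr_{n,K}$, and our purpose is to prove it more simply.

\begin{thm1}[Theorem \ref{thm-main}]
If $H^0(\Ascr_{n,K}\otimes k,\Vcal_I(\lambda))\neq 0$, then
\[
 \sum_{i=1}^j a_i+\frac1p\sum_{i=j+1}^n a_i\leq 0
 \qquad\text{for all } j=1,\dots,n.
\]
\end{thm1}

For $n=1$ the moduli space is affine and one must require regularity at the
cusps. The statement is then the classical vanishing of elliptic modular forms
of negative weight.

We know of two earlier proofs. The one in \cite{Kos23} starts from the cone
conjecture for Hilbert modular varieties \cite{DK,GK18}. It transfers this result
to a stratum of the flag space by Chai's density theorem for Hecke orbits
\cite{Chai}, and then moves along a chain in the Bruhat order by means of partial
Hasse invariants. Later, Koskivirta proved the cone conjecture for $\Ascr_{n,K}$
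in \cite{Kos24}, using Hilbert modular varieties again, together with a theory of
forms of trivial-type on the ordinary locus. Combined with \cite{GK22}, this
gives a second proof.

We use none of these results. Our geometric inputs are Mumford's construction,
the Koecher and $q$-expansion principles, and the positivity of the Hodge bundle
on a modular curve. For an algebraic representation $V$ of $\GL_{n,k}$, let
$V_{\leq 0}$ be the sum of the weight spaces $V_\chi$ such that all coordinates
of $\chi\in\ZZ^n$ are $\leq 0$. The first step is the following.

\begin{thm2}[Theorem \ref{thm-coeff}]
Every Fourier coefficient of a $V$-valued Siegel automorphic form over $k$ lies
in $\bigcap_{\gamma\in\GL_n(\FF_p)}\gamma V_{\leq 0}$.
\end{thm2}

The value of a form at a product of elliptic curves lies in $V_{\leq0}$, because
each factor moves in a modular curve. If $g$ is an integer matrix lifting
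$\gamma$, the abelian variety with periods $q^{g\,{}^tg}$ is isogenous to such a
product, and so the value there lies in $\gamma V_{\leq 0}$. There are enough
lifts $g$ to separate the Fourier coefficients, which gives Theorem 2. For
Theorem 1, we view one nonzero coefficient as a function on $\GL_n$ and restrict
it to a coset of a unipotent subgroup. We obtain a nonzero polynomial of degree
at most $-(a_{j+1}+\dots+a_n)$, with multiplicity at least $a_1+\dots+a_j$ at
every $\FF_p$-point. Its degree is at least $p$ times this multiplicity.

Several of the ideas have antecedents. The closest work is \cite{Kos23,Kos24},
from which we take the idea of detecting $V_{\leq 0}$ on a subvariety where the
Hodge bundle splits. The interplay between $V_{\leq 0}$ and $\GL_n(\FF_p)$ comes
from \cite{Kos19,Kos24}, and unipotent subgroups are used to bound weights in
\cite{GK22}. Theorem 2 is an analogue of Freitag's result that, over $\CC$, an
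irreducible representation which carries a nonzero form is polynomial
\cite{Freitag}. Specializing a Fourier series along a positive definite integer
matrix is the restriction technique of Poor and Yuen \cite{PY}. Weissauer
\cite{Weissauer} used forms of negative weight to constrain the Fourier
coefficients of differential $1$-forms modulo $p$.

\section{Shimura varieties}

\subsection{The moduli problem}\label{sec-moduli}

Write $K=\GSp_{2n}(\ZZ_p)K^p$ and $X=\Ascr_{n,K}\otimes k$. We use the description
of $X$ given in \cite[\S5]{Kottwitz}. Let $S$ be a connected noetherian
$k$-scheme with a geometric point $s$. A point of $X(S)$ is represented by a
triple $(A,\xi,\lev)$, where
\begin{itemize}
\item $A$ is an abelian scheme over $S$ of relative dimension $n$,
\item $\xi$ is a polarization of degree prime to $p$,
\item $\lev$ is a $K^p$-orbit of symplectic similitudes
$(\Af)^{2n}\to H_1(A_s,\Af)$, and this orbit is fixed by $\pi_1(S,s)$.
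\end{itemize}
Triples are taken up to prime-to-$p$ isogenies which respect $\lev$, and respect
$\xi$ up to a positive element of $\ZZ_{(p)}^\times$.

Shrinking $K^p$ replaces $X$ by a finite \'etale cover, on which a nonzero form
stays nonzero. Hence we assume from now on that $K^p$ is the principal congruence
subgroup of some level $N\geq 3$ prime to $p$. Then $X$ is also the moduli space
of principally polarized abelian varieties with a full level $N$ structure
\cite[\S1.4.3]{LanBook}.

\subsection{Totally degenerate abelian varieties}

We recall Mumford's construction over $k((q))$; see \cite{Mumford} and
\cite[Chapter III]{FC}. For $x\in\ZZ^n$, let $q^x$ be the point
$(q^{x_1},\dots,q^{x_n})$ of $\Gm^n$, and let $z^x$ be the character
$\prod_i z_i^{x_i}$. A positive definite symmetric matrix $Q\in M_n(\ZZ)$ defines
an abelian variety
\[
 A_Q=\Gm^n/q^{Q\ZZ^n}.
\]
It has a principal polarization $\xi_Q$, given by the map $q^{Qx}\mapsto z^x$
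from periods to characters. The vector fields $z_i\,\partial/\partial z_i$ define
an isomorphism $e_Q\colon k((q))^n\to\Lie(A_Q)$. If $Q=m1_n$, then
$(A_Q,\xi_Q,e_Q)$ is the product of $n$ copies of the Tate curve with parameter
$q^m$.

A homomorphism of tori which sends periods to periods induces a homomorphism of
abelian varieties. The pullback of a polarization is obtained by composing with
the induced maps on periods and on characters.

\begin{lemma}\label{lem-isogeny}
Let $g\in M_n(\ZZ)$ be a lift of $\gamma\in\GL_n(\FF_p)$. Put $d=|\det g|$,
$Q=Ng\,{}^tg$ and $D=Nd\,1_n$. There is a prime-to-$p$ isogeny
$\phi\colon A_D\to A_Q$ such that
\[
 \phi^*\xi_Q=d\,\xi_D\qquad\text{and}\qquad\Lie(\phi)\circ e_D=e_Q\circ\gamma.
\]
\end{lemma}

\begin{proof}
The matrix $g$ acts on $\Gm^n=\Gm\otimes\ZZ^n$ with derivative $\gamma$. For
$x\in\ZZ^n$, it sends $q^{Dx}$ to $q^{Qx'}$, where
$x'=d\,{}^tg^{-1}x\in\ZZ^n$. It therefore induces a homomorphism $\phi$. It pulls
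back $z^{x'}$ to $z^{{}^tgx'}=z^{dx}$, so $\phi^*\xi_Q=d\,\xi_D$. Both
polarizations being principal, $\phi$ is an isogeny of degree $d^n$.
\end{proof}

\section{\texorpdfstring{Automorphic forms in characteristic $p$}{Automorphic forms in characteristic p}}

This section contains only standard facts, none of which depends on the weight.

\subsection{Automorphic vector bundles}

Let $V$ be a finite-dimensional algebraic representation of $\GL_{n,k}$. Twisting
$V$ by the Lie algebra of the universal abelian scheme gives a vector bundle
$\Vcal$ on $X$. A section $f\in H^0(X,\Vcal)$ is called a $V$-valued automorphic
form. To a triple $(A,\xi,\lev)$ over $S$ and a frame
$e\colon\Ocal_S^n\xrightarrow{\sim}\Lie(A)$, it assigns a value in
$V\otimes_k\Ocal(S)$, and
\begin{equation}\label{eq-frame}
 f(A,\xi,\lev,e\circ\gamma)=\gamma^{-1}f(A,\xi,\lev,e)
 \qquad\text{for }\gamma\in\GL_n(\Ocal(S)).
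\end{equation}
The value does not change when the triple and the frame are transported along an
isogeny as in section \ref{sec-moduli}.

Let $B\subset\GL_{n,k}$ be the group of lower-triangular matrices, and view
$\lambda=(a_1,\dots,a_n)$ as the character $y\mapsto\prod_i y_{ii}^{a_i}$ of $B$.
The bundle $\Vcal_I(\lambda)$ is the one attached to
\[
 V_I(\lambda)=\{h\in k[\GL_n]\mid h(xy)=\lambda(y)^{-1}h(x)
 \text{ for all }x\in\GL_n,\ y\in B\},
\]
on which $\GL_n$ acts by $(\gamma h)(x)=h(\gamma^{-1}x)$.

\subsection{Extension to the boundary}\label{sec-koecher}

Let $X^\Sigma$ be a smooth proper toroidal compactification of $X$. The universal
abelian scheme extends to a semi-abelian scheme $\Gcal$ over $X^\Sigma$
\cite[IV.6.7]{FC}. We extend $\Vcal$ to $X^\Sigma$ by twisting $V$ by
$\Lie(\Gcal)$. Since $n\geq2$, the Koecher principle applies.

\begin{theorem}[{\cite[Theorem 2.3]{LanKoecher}}]\label{thm-koecher}
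Every section of $\Vcal$ over $X$ extends to $X^\Sigma$.
\end{theorem}

We use it as follows. Let $C$ be a smooth curve over an extension of $k$, and let
$\Pcal$ be a semi-abelian scheme over $C$. Suppose that $\Pcal$ underlies a
triple $(\Pcal,\xi,\lev)$ over a dense open subset $Y\subset C$. Then \emph{the
pullback of $f\in H^0(X,\Vcal)$ to $Y$ extends to $C$, as a section of the twist
of $V$ by $\Lie(\Pcal)$.} Indeed, $Y\to X$ extends to $C\to X^\Sigma$ by
properness. Over $Y$, there are isogenies in both directions between $\Pcal$ and
the pullback of $\Gcal$, whose composites are multiplication by an integer prime
to $p$. They extend over $C$ by \cite[I.2.7]{FC}, and so identify the two Lie
algebras.

\subsection{Fourier expansions}

Let $\Tcal$ be the set of positive semi-definite symmetric $n\times n$ matrices
$T$ with $T_{ii}\in\ZZ$ and $2T_{ij}\in\ZZ$. Every connected component of $X$ has
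a zero-dimensional cusp. The Fourier expansion of $f$ at such a cusp is the value
of $f$ on Mumford's family with periods $(q_{ij}^N)$, where $q_{ij}=q_{ji}$ are
variables. The family carries its canonical polarization and frame, and the level
structure given by the cusp. We refer to \cite[IV.6.7 and V.1]{FC}, and to
\cite[\S2.5]{Ichikawa} for an account with vector values.

\begin{theorem}[$q$-expansion principle]\label{thm-qexp}
The expansion of $f\in H^0(X,\Vcal)$ at a zero-dimensional cusp has the form
$\sum_{T\in\Tcal}c(T)\prod_{i,j}q_{ij}^{T_{ij}}$, with $c(T)\in V$. If it is zero,
then $f$ vanishes on the corresponding connected component of $X$.
\end{theorem}

Here the restriction to semi-definite $T$ expresses Theorem \ref{thm-koecher}.
Let $Q\in M_n(\ZZ)$ be symmetric and positive definite. It lies in the relative
interior of a cone of $\Sigma$, and $q_{ij}\mapsto q^{Q_{ij}}$ defines a
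$k[[q]]$-point of the boundary chart of that cone. At this point Mumford's family
has generic fiber $A_{NQ}$. Thus, for some level structure $\lev$ on $A_{NQ}$,
\begin{equation}\label{eq-qexp}
 f(A_{NQ},\xi_{NQ},\lev,e_{NQ})=\sum_{T\in\Tcal}c(T)\,q^{\Tr(TQ)}.
\end{equation}

\section{Weights of Fourier coefficients}

In this section we fix a representation $V$ and a form $f\in H^0(X,\Vcal)$.

\subsection{Products of elliptic curves}

\begin{lemma}\label{lem-product}
Let $P=E_1\times\dots\times E_n$ be a product of elliptic curves over an
algebraically closed field $\Omega\supset k$. Let $\xi$ be the product
polarization, and let $e$ be the frame given by a basis of each $\Lie(E_i)$. For
every level structure $\lev$ on $P$, we have
\[
 f(P,\xi,\lev,e)\in V_{\leq0}\otimes_k\Omega.
\]
\end{lemma}

\begin{proof}
Fix $i$. Let $Y$ be a connected modular curve over $\Omega$ of full level
$M\geq3$ prime to $p$, with universal elliptic curve $\Ecal$. Choose
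$y\in Y(\Omega)$ with $\Ecal_y\simeq E_i$. Replacing the factor $E_i$ of $P$ by
$\Ecal$ gives a principally polarized abelian scheme $\Pcal$ over $Y$. The group
$\pi_1(Y,y)$ acts on the prime-to-$p$ Tate module of $P$ by symplectic
automorphisms congruent to $1$ modulo $M$. The stabilizer of $\lev$ is open, so
we can choose $M$ such that $\pi_1(Y,y)$ fixes $\lev$. Then $\lev$ is a level
structure on $\Pcal$.

Over the smooth compactification $C$ of $Y$, both $\Ecal$ and $\Pcal$ extend to
semi-abelian schemes. The line bundle $\omega=\Lie(\Ecal)^{-1}$ has positive
degree on $C$, since the discriminant is a nonzero section of $\omega^{12}$ which
vanishes at the cusps. The bundle $\Lie(\Pcal)$ is a sum of $n$ line bundles, of
which the $i$-th is $\omega^{-1}$ and the others are trivial. By section
\ref{sec-koecher}, $f$ gives a global section on $C$ of
\[
 \bigoplus_{\chi\in\ZZ^n}V_\chi\otimes_k\omega^{-\chi_i}.
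\]
Its components with $\chi_i>0$ are zero, because they lie in sums of line bundles
of negative degree. Evaluating at $y$, we see that $f(P,\xi,\lev,e)$ has no
component of weight $\chi$ with $\chi_i>0$. This holds for every $i$.
\end{proof}

\subsection{Auxiliary quadratic forms}

\begin{lemma}\label{lem-isolate}
Let $\Scal\subset\Tcal$ be nonempty and let $\gamma\in\GL_n(\FF_p)$. There is a
lift $g\in M_n(\ZZ)$ of $\gamma$ such that $T\mapsto\Tr(Tg\,{}^tg)$ attains its
minimum on $\Scal$ at exactly one element.
\end{lemma}

\begin{proof}
Choose a real positive definite symmetric matrix $R$ whose entries $R_{ij}$,
$i\leq j$, are linearly independent over $\QQ$. The function $T\mapsto\Tr(TR)$ is
injective on $\Tcal$, and only finitely many of its values lie below any given
bound. Hence there are $T_0\in\Scal$ and $0<\varepsilon<1$ such that
\[
 (1+\varepsilon)\Tr(T_0R)<(1-\varepsilon)\Tr(TR)
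 \qquad\text{for all }T\in\Scal\setminus\{T_0\}.
\]
For $r\geq1$, choose a lift $g_r$ of $\gamma$ whose entries differ by at most $p$
from those of $rR^{1/2}$. Then $R_r=r^{-2}g_r\,{}^tg_r$ tends to $R$. For large
$r$ we therefore have $(1-\varepsilon)R\leq R_r\leq(1+\varepsilon)R$ as quadratic
forms. As the elements of $\Scal$ are positive semi-definite, this gives
$\Tr(T_0R_r)<\Tr(TR_r)$ for all $T\in\Scal\setminus\{T_0\}$. Take $g=g_r$.
\end{proof}

\subsection{The condition on Fourier coefficients}

\begin{theorem}\label{thm-coeff}
At any zero-dimensional cusp, the Fourier coefficients of $f$ satisfy
$c(T)\in\gamma V_{\leq0}$ for all $T\in\Tcal$ and all $\gamma\in\GL_n(\FF_p)$.
\end{theorem}

\begin{proof}
Fix $\gamma$, and suppose that
$\Scal=\{T\in\Tcal\mid c(T)\notin\gamma V_{\leq0}\}$ is nonempty. Let $g$ be given
by Lemma \ref{lem-isolate}, and let $T_0\in\Scal$ be the element at which the
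minimum is attained. Let $\phi\colon A_D\to A_Q$ be the isogeny of Lemma
\ref{lem-isogeny}, where $Q=Ng\,{}^tg$. By \eqref{eq-qexp} and \eqref{eq-frame},
\begin{align*}
 \sum_{T\in\Tcal}c(T)\,q^{\Tr(Tg\,{}^tg)}
 &=f(A_Q,\xi_Q,\lev,e_Q)\\
 &=\gamma f(A_Q,\xi_Q,\lev,e_Q\circ\gamma)
 =\gamma f(A_D,\xi_D,\phi^*\lev,e_D).
\end{align*}
Now $A_D$ is a product of Tate curves. Lemma \ref{lem-product}, applied over an
algebraic closure of $k((q))$, shows that all coefficients of this power series
lie in $\gamma V_{\leq0}$. But the coefficient of $q^{\Tr(T_0g\,{}^tg)}$ is the
sum of $c(T_0)$ and of finitely many $c(T)$ with $T\notin\Scal$. Hence
$c(T_0)\in\gamma V_{\leq0}$, a contradiction.
\end{proof}

\subsection{The cone conjecture}

We note in passing that Theorem \ref{thm-coeff} also gives the main result of
\cite{Kos24}. This is not needed for Theorem 1. Let $C_{\zip}$ be the set of
$\lambda$ such that $\Vcal_I(\lambda)$ has a nonzero section on the stack of
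$G$-zips attached to $X$. Such a section pulls back to a nonzero form on $X$, and
the cone conjecture asserts the converse up to a positive multiple of $\lambda$.
By \cite[Theorem 3.7.2]{Kos19}, one has $\lambda\in C_{\zip}$ if and only if
$\bigoplus_{\chi_n\leq0}V_I(\lambda)_\chi$ contains a nonzero
$\GL_n(\FF_p)$-invariant vector. As in \cite{Kos19,Kos24}, we obtain an invariant
by taking a norm.

\begin{corollary}
If $H^0(X,\Vcal_I(\lambda))\neq0$, then $m\lambda\in C_{\zip}$ for
$m=|\GL_n(\FF_p)|$.
\end{corollary}

\begin{proof}
Let $h\in V_I(\lambda)$ be a nonzero Fourier coefficient of a nonzero form. The
product $\prod_{\gamma\in\GL_n(\FF_p)}\gamma h$, taken in the domain $k[\GL_n]$,
is a nonzero invariant vector of $V_I(m\lambda)$. Each factor lies in
$V_I(\lambda)_{\leq0}$ by Theorem \ref{thm-coeff}, so the product lies in
$V_I(m\lambda)_{\leq0}$.
\end{proof}

\section{The vanishing theorem}

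\subsection{Main result}

\begin{theorem}\label{thm-main}
Let $\lambda=(a_1,\dots,a_n)$ and assume that $H^0(X,\Vcal_I(\lambda))\neq0$. Then
\[
 p(a_1+\dots+a_j)+(a_{j+1}+\dots+a_n)\leq0\qquad\text{for all }j=1,\dots,n.
\]
\end{theorem}

\subsection{Multiplicities at rational points}

The factor $p$ comes from the next lemma. It is a special case of the
Schwartz--Zippel lemma with multiplicities \cite{DKSS}, and we include a proof.

\begin{lemma}\label{lem-mult}
Let $F\in k[x_1,\dots,x_r]$ be nonzero and let $m\in\ZZ$. If the order of
vanishing of $F$ is at least $m$ at every point of $\FF_p^r$, then
$\deg F\geq pm$.
\end{lemma}

\begin{proof}
Replacing $F$ by $\prod_{c\in\FF_p^r}F(x+c)$ and $m$ by $p^rm$, we may assume that
$F$ is invariant under translation by $\FF_p^r$. Then
$F=H(x_1^p-x_1,\dots,x_r^p-x_r)$ for some polynomial $H$. Indeed,
$F-F|_{x_r=0}$ is divisible by $x_r^p-x_r$ with invariant quotient, so this
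follows by induction on $r$ and on the degree. Comparing the terms of highest
degree, and then those of lowest degree, we find
\[
 \deg F=p\deg H\geq p\ord_0H=p\ord_0F\geq pm.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-qexp}, a nonzero form has a nonzero Fourier coefficient
$h\in V_I(\lambda)$ at some cusp. For $\gamma\in\GL_n(\FF_p)$, the function
$x\mapsto h(\gamma x)$ lies in $V_I(\lambda)_{\leq0}$ by Theorem \ref{thm-coeff}.
A function $h'$ of weight $\chi$ satisfies $h'(tx)=\chi(t)^{-1}h'(x)$ for diagonal
$t$. Therefore, for all $\gamma\in\GL_n(\FF_p)$ and $x\in\GL_n(k)$,
\begin{equation}\label{eq-poly}
 h(\gamma tx)\text{ is a polynomial in the entries of the diagonal matrix }t.
\end{equation}
For a scalar $s$ we have $h(sx)=s^{-(a_1+\dots+a_n)}h(x)$, so \eqref{eq-poly}
gives the case $j=n$.

Let $j<n$, and put $\alpha=a_1+\dots+a_j$ and $\beta=a_{j+1}+\dots+a_n$. For a
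matrix $Z$ of size $j\times(n-j)$, set
\[
 u(Z)=\begin{pmatrix}1_j&Z\\0&1_{n-j}\end{pmatrix}.
\]
Let $U$ be the group of upper-triangular unipotent matrices. Since $UB$ is dense
in $\GL_n$, the function $h$ is not identically zero on $U$. Each element of $U$
has the form $u(Z)v$ with $v$ block diagonal of type $(j,n-j)$. We can therefore
fix such a $v$ for which the polynomial $F(Z)=h(u(Z)v)$ is nonzero.

Let $Z_0$ be a $j\times(n-j)$ matrix over $\FF_p$, and write
$F(Z_0+Z)=\sum_dF_d(Z)$ with $F_d$ homogeneous of degree $d$. For
$t=\diag(s_11_j,\,s_21_{n-j})$ we have
$u(Z_0)\,t\,u(Z)v=u(Z_0+s_1s_2^{-1}Z)\,v\,t$, and hence
\[
 h\bigl(u(Z_0)\,t\,u(Z)v\bigr)
 =s_1^{-\alpha}s_2^{-\beta}F(Z_0+s_1s_2^{-1}Z)
 =\sum_d s_1^{\,d-\alpha}s_2^{-\beta-d}F_d(Z).
\]
By \eqref{eq-poly}, this is a polynomial in $s_1,s_2$ for every $Z$. Thus $F_d=0$
unless $\alpha\leq d\leq-\beta$. In other words, $\deg F\leq-\beta$, and $F$
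vanishes to order at least $\alpha$ at every $\FF_p$-point $Z_0$. Lemma
\ref{lem-mult} gives $p\alpha\leq\deg F\leq-\beta$, which is the required
inequality.
\end{proof}

\end{document}
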